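\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\yhat}{\widehat{y}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
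\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{The Transition Formulas for Bradlow Pairs\\
on a Smooth Polarized Surface without Master Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective surface with a polarization.
T.~Mochizuki determined how the integrals over the moduli of
$\delta$-stable parabolic Bradlow pairs of any rank on $X$ change
when $\delta$ passes a critical value.
We give a short proof of his transition formulas,
for $p_g=0$ and $p_g>0$ at once.
It uses no master space, no flags of sections
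and no intermediate stability conditions.

We add many sections to the pair.
A dimension count then shows that the two sides of the wall
have the same equivariant integrals.
The formulas are read off from the constant term
of one torus localization.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Problem}

\subsubsection{Bradlow pairs}

Let $X$ be a smooth connected projective surface over $\CC$
with an ample line bundle $\cO_X(1)$, and let $p_g=\dim H^2(X,\cO_X)$.
Fix a point $x_0$, a line bundle $L$, a smooth divisor $D$
and weights $0<\alpha_1<\cdots<\alpha_l\leq 1$.
We recall the setting of \cite{M}.
The non-parabolic case is $D=\emptyset$.

A parabolic sheaf is a torsion-free sheaf $E$ with a filtration
$E=F_1\supset\cdots\supset F_{l+1}=E(-D)$.
Its type $y$ consists of the Chern characters of $E$ and of the sheaves
$\Gr_aE=F_a/F_{a+1}$, and its rank is denoted by $r(y)$.
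Let $\delta>0$ be a real polynomial of degree at most one;
polynomials are ordered by their values at large arguments.
With $H$ denoting Hilbert polynomials, we put
\[
 H^{\alpha}_y=H^{\alpha}_E=H_{E(-D)}+\sum_a\alpha_aH_{\Gr_aE},
 \qquad
 P_y=\frac{H_y^{\alpha}}{r(y)},
 \qquad
 P_y^{\delta}=\frac{H^{\alpha}_y+\delta}{r(y)}.
\]
A Bradlow pair is a parabolic sheaf $E$ with a non-zero map $\phi:L\to E$.
It is $\delta$-semistable if
$(H^{\alpha}_{E'}+\epsilon\delta)/\rank E'\leq P_y^{\delta}$
for all $0\neq E'\subset E$ with the induced filtration,
where $\epsilon=1$ if $\phi$ factors through $E'$, and $\epsilon=0$ otherwise.
Let $\cM(y,L,\delta)$ be the stack of such pairs of type $y$.
The parameter $\delta$ is critical if some of them are not stable.
Otherwise $\cM(y,L,\delta)$ is a proper algebraic space.

We write $E$ also for the universal sheaf, and put
$\omega=c_1(\det E_{|x_0})/r(y)$.
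The stack $\cM(\yhat,[L],\delta)$ of oriented reduced pairs
is the gerbe of $r(y)$-th roots of $\det E_{|x_0}$ over $\cM(y,L,\delta)$.
It has degree $1/r(y)$, and its universal sheaf is $\Ehat=E\cdot e^{-\omega}$.
Here and below, $e^{\xi}$ is a (formal) line bundle with first Chern class $\xi$.

\subsubsection{The integrals}
\label{sss:integrals}

For families of parabolic sheaves we have the following $K$-classes on the base,
where $\RHom$ is taken along the fibers:
\begin{align*}
 \chi(E,E')&=\RHom_X(E,E')-\sum_{a>b}\RHom_D(\Gr_aE,\Gr_bE'),\\
 \fN(E,E')&=-\chi(E,E')-\chi(E',E)+\RHom_X(L,E'),\\
 \tau&=-\chi(E,E)+\RHom_X(L,E).
\end{align*}
For non-critical $\delta$, integrals are taken against virtual classes.
The obstruction theory of $\cM(y,L,\delta)$ has the virtual tangent class $\tau$.
That of $\cM(\yhat,[L],\delta)$ has the class $\tau+\cO^{p_g}$;
it is perfect when $r(y)>1$, or $p_g=0$, or the groups $H^2(X,L^{-1}\otimes E)$ vanish.

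Let $N_L(y)$ be the Euler number of $L^{-1}\otimes E$.
The {\em $1$-vanishing condition} for $(y,L,\delta)$ requires that
$L^{-1}\otimes E$ has no higher cohomology for all $(E,\phi)\in\cM(y,L,\delta)$.
Then $T_{\rel}=\Hom_X(L,E)/\cO\phi$ is a vector bundle of rank $N_L(y)-1$.

The symbol $P(\Ehat)$ stands for a tautological class.
This is a polynomial in classes pulled back from $\Pic(X)$ by the determinant,
and in the slant products of monomials in the $\ch_i(\Ehat)$
(resp.\ the $\ch_i(\Gr_a\Ehat)$) with classes on $X$ (resp.\ $D$).
The stack $\cM(\yhat)$ of oriented semistable parabolic sheaves
need not be Deligne--Mumford, and integration over it is defined through pairs:
\begin{equation}
\label{eq:def}
 \int_{\cM(\yhat)}=\lim_{m\to\infty}\int^{(m)}_{\cM(\yhat)},
 \qquad
 \int^{(m)}_{\cM(\yhat)}P(\Ehat)
 =\int_{\cM(\yhat,[\cO(-m)],\eta)}P(\Ehat)\cdot\frac{\Eu(T_{\rel})}{N_{\cO(-m)}(y)}.
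\end{equation}
Here $\eta$ is a sufficiently small positive constant.

Now let $\delta$ be critical for $y$, and put $\delta_{\pm}=\delta\pm\eta$.
For a class $\Phi$, let $\Phi(\delta_{\pm})$ be
its integral over $\cM(\yhat,[L],\delta_{\pm})$.

\begin{problem}
Express $\Phi(\delta_+)-\Phi(\delta_-)$ by integrals
over moduli of objects of smaller rank.
\hfill\qed
\end{problem}

\subsection{Transition Formulas}

Mochizuki solved the problem by the two theorems below.
They are the basis of his results in higher rank,
on the dependence on the polarization and on the reduction to Hilbert schemes.
Our purpose is to prove these two theorems by a simpler method.

Let $S_k$ be the set of tuples of types $(y_0,\ldots,y_k)$
with $\sum y_i=y$ and $P_{y_i}=P^{\delta}_y$ for $i\geq 1$.
We put $r_i=r(y_i)$.
On a product of moduli stacks, an index $i$ refers to the factor of type $y_i$.
Residues are coefficients in expansions at infinity
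(the subsection \ref{ss:notation}).

\subsubsection{The case $p_g>0$}

\begin{thm}[{\cite[\S7.5.1]{M}}]
\label{thm:positive}
Assume $p_g>0$, and let $\Phi=P(\Ehat)\cdot\omega^h$ with $h\geq 0$. Then
\[
 \Phi(\delta_+)-\Phi(\delta_-)
 =\sum_{\substack{(y_0,y_1)\in S_1\\ r_0=1}}
 \int_{\cM(y_0,L,\delta)\times\cM(\yhat_1)}
 \Res_t
 \frac{P\bigl(E_0e^{-t}\oplus\Ehat_1e^{(t-\omega_0)/r_1}\bigr)\cdot t^h}
 {\Eu\bigl(\fN(E_0,\Ehat_1e^{t+(t-\omega_0)/r_1})\bigr)}.
\]
\end{thm}

\subsubsection{The case $p_g=0$}

For $(y_0,\ldots,y_k)\in S_k$ and variables $t_1,\ldots,t_k$, we put $t_0=0$ and
\[
 W=\prod_{i=1}^k\frac{r_i}{r_1+\cdots+r_i},
 \qquad
 T_i=\frac{t_i}{r_i}-\sum_{j>i}\frac{t_j}{r_0+\cdots+r_{j-1}}.
\]
We also put
$Q(E_0,\ldots,E_k)=\prod_{i\neq j}\Eu\bigl(-\chi(E_i,E_j)\bigr)$ and
\[
 \Psi=\Res_{t_1}\cdots\Res_{t_k}
 \left(\frac{P\bigl(\bigoplus_{i=0}^k\Ehat_ie^{T_i}\bigr)}
 {Q\bigl(\Ehat_0e^{T_0},\ldots,\Ehat_ke^{T_k}\bigr)}\right)
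 \cdot\frac{\Eu(T_{0,\rel})}{N_L(y_0)}.
\]
The following is the main theorem of \cite{M}.

\begin{thm}[{\cite[\S1.4.2, \S7.6.1]{M}}]
\label{thm:zero}
Assume $p_g=0$ and the $1$-vanishing condition for $(y,L,\delta)$.
Let $\Phi=P(\Ehat)\cdot\Eu(T_{\rel})/N_L(y)$. Then
\[
 \Phi(\delta_+)-\Phi(\delta_-)
 =\sum_{k\geq 1}\ \sum_{(y_0,\ldots,y_k)\in S_k}
 \frac{N_L(y_0)}{N_L(y)}\cdot W\cdot
 \int_{\cM(\yhat_0,[L],\delta_-)\times\prod_{i=1}^k\cM(\yhat_i)}\Psi.
\]
\end{thm}

\begin{rem}
In the parabolic case, {\rm\cite{M}} assumes in addition that
$y_1,\ldots,y_k$ always have the same {\em ordinary} reduced Hilbert polynomial.
We do not need this.
Both theorems come from one formula (Theorem {\rm\ref{thm:general}}),
which holds for any $p_g$ and any integrand, with no vanishing condition.
\hfill\qed
\end{rem}

\subsection{Method}

\subsubsection{Earlier proofs}

The difficulty is that a $\delta$-semistable pair may split into many summands.
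Mochizuki adds a full flag of $H^0(X,E(m))$ to the pair.
He introduces a sequence of stability conditions for pairs with flags,
connects them by enhanced master spaces,
and localizes on these spaces recursively.
Flags and master spaces also underlie the later treatments by
H.~Nakajima--K.~Yoshioka \cite{NY}, D.~Joyce \cite{J} and
N.~Kuhn--H.~Liu--F.~Thimm \cite{KLT}.

I.~Karpov and M.~Moreira \cite{KM} found a different and more general approach.
They start from Halpern-Leistner's virtual non-abelian localization theorem,
construct a Hall algebra in $K$-homology, compare their invariants with those
defined by pairs, and then pass to cohomology.
They leave aside the reduced obstruction theories needed for $p_g>0$.
M.~Kool, J.~Manschot and R.~Thomas \cite{KMT} recently simplified
one of Mochizuki's applications, the reduction to Hilbert schemes in rank two
when semistability implies stability. Their argument bypasses the transition formulas.

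\subsubsection{Adding many sections}

Put $V=H^0(X,E(m))$ and $N=\dim V$.
We add $n$ arbitrary vectors $\psi_1,\ldots,\psi_n\in V$
to a $\delta$-semistable pair.
The two sides of the wall become two spaces $Y_{\pm}$,
which are proper over one space $\Ybar$.
Each new vector raises the virtual dimension by $N$.
It raises the bound for the dimension of the locus in $\Ybar$
over which $Y_+$ and $Y_-$ differ only by $N-1$,
because there the vectors lie in a proper summand.
Hence $Y_+$ and $Y_-$ have the same equivariant integrals
in any fixed degree, once $n$ is large.

We then localize with respect to the torus which rescales the $\psi_j$.
The fixed components are products of the moduli spaces in the theorems.
For a suitable integrand, the constant term of the resulting identity is
\[
 N!\cdot I_-=I_+\circ(\nu-\rho)(\nu-\rho-1)\cdots(\nu-\rho-N+1).
\]
Here $I_{\pm}$ is integration at $\delta_{\pm}$,
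the operator $\nu$ multiplies by the rank of $V$,
and $\rho$ splits off one summand and takes a residue.
The transition formulas result from diagonalizing
the triangular operator $\nu-\rho$.

\subsection{Outline of the Paper}

The section \ref{s:prelim} states the general theorems that we use.
The section \ref{s:pairs} verifies two standard properties
of the stack of $\delta$-semistable pairs.
The argument sketched above occupies
the sections \ref{s:sections} and \ref{s:transition}.

\subsection{Some Remarks}

\subsubsection{What is taken from \cite{M}}

We use only the definitions, with the facts that give the two statements a meaning:
the moduli of stable pairs are proper,
their obstruction theories have the classes given in the subsubsection \ref{sss:integrals},
and the limit (\ref{eq:def}) exists.
The limit enters only at the very end, since we prove an exact identity for each large $m$.

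\subsubsection{Sources of the ideas}

The closest precedent for our method is due to A.~Marian \cite{Ma}.
She showed by a dimension count that certain intersection numbers
on two moduli spaces of bundles with many sections on a curve agree.
With D.~Oprea \cite{MO} she evaluated them by rescaling the sections.
The large framing vanishing of A.~Okounkov \cite[\S7.5]{O} is similar in spirit.
The operator $\rho$ is Mochizuki's residue for a simple wall,
and it corresponds to the Lie bracket of \cite{J}.
The arguments of the section \ref{s:pairs} are adapted from
\cite[\S7]{AHH} and \cite{STV}.
To our knowledge, Proposition \ref{prop:compare} and its use
in the subsection \ref{ss:general} are new.

\section{Preliminary}
\label{s:prelim}

\subsection{Notation}
\label{ss:notation}

Cohomology has rational coefficients.
For a $K$-class $\xi$ of rank $a$ and $w\neq 0$, we put
$\Eu(\xi e^{wz})=\sum_{i\geq 0}c_i(\xi)(wz)^{a-i}$.
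It is an invertible Laurent series in $z^{-1}$,
and $\Res_z$ takes the coefficient of $z^{-1}$ of such a series.
In an iterated residue, the rightmost one is taken first.
These are the conventions of \cite{M}.
For $a\in\QQ^{\ast}$ and a class $\gamma$ of degree two,
$(at+\gamma)^j$ has no term $t^{-1}$ unless $j=-1$. Hence
\begin{equation}
\label{eq:change}
 \Res_zg(z)=a\cdot\Res_tg(at+\gamma).
\end{equation}

\subsection{Virtual Fundamental Classes}

\subsubsection{Siebert's formula}

The next lemma lets us compare obstruction theories through their $K$-classes.

\begin{lem}[Siebert \cite{S}]
\label{lem:siebert}
Let $Z$ be a Deligne--Mumford stack which is the quotient
of a quasi-projective scheme by a linearized action of a reductive group.
The virtual class of a perfect obstruction theory on $Z$
depends only on its virtual tangent class.
If two such theories have the classes $\xi$ and $\xi-\cO^p$ with $p>0$,
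then the second has zero virtual class.
\end{lem}
\pf
The linearization embeds $Z$ in a smooth Deligne--Mumford stack $Z'$,
and it provides locally free resolutions.
Let $E_0\to E_1$ be the virtual tangent complex, $d$ its rank,
and $C\subset E_1$ the cone of \cite{BF}.
Since $C$ is the quotient of $C_{Z/Z'}\times_ZE_0$ by $T_{Z'|Z}$,
the virtual class is
\[
 \bigl\{c(E_1)\cap s(C)\bigr\}_d
 =\bigl\{c(E_1-E_0)\,c(T_{Z'})\cap s(C_{Z/Z'})\bigr\}_d.
\]
This proves the first claim.
Adding a trivial summand $\cO^p$ to $E_1$ gives a theory of class $\xi-\cO^p$,
and it multiplies the virtual class by $\Eu(\cO^p)=0$.
\hfill\qed

\subsubsection{Torus localization}

Let $\TT=G_m^n$, with $H^{\ast}(B\TT)=\QQ[u_1,\ldots,u_n]$.
Let $Y$ be a separated algebraic space of finite type with a $\TT$-action.
Its equivariant Borel--Moore homology $H^{\TT}_i(Y)$ \cite{EG}
vanishes for $i>2\dim Y$.
The localization theorem says that $H_{\ast}^{\TT}(Y^{\TT})\to H_{\ast}^{\TT}(Y)$
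becomes bijective over $\QQ(u_1,\ldots,u_n)$.
If $Y^{\TT}$ is proper, we thus obtain
$\int_Y:H^{\TT}_{\ast}(Y)\to\QQ(u_1,\ldots,u_n)$.
It is compatible with proper equivariant push-forward between such spaces.

Suppose that $Y$ has an equivariant perfect obstruction theory, with virtual class $[Y]$.
Its fixed part is a perfect obstruction theory of $Y^{\TT}$.
Let $N^{\mathrm{vir}}$ be the moving part of the virtual tangent class.
The formula of Graber--Pandharipande (\cite{GP}, see also \cite{AKLPR}) reads
\begin{equation}
\label{eq:GP}
 \int_Yg\cap[Y]=\int_{[Y^{\TT}]}\frac{g}{\Eu(N^{\mathrm{vir}})},
 \qquad g\in H^{\ast}_{\TT}(Y).
\end{equation}

\subsection{Quotients}

Let a reductive group $G$ act on a separated scheme $U$ of finite type.
A good quotient is an invariant affine morphism $U\to\Mbar$
to an algebraic space whose structure sheaf is the sheaf of invariants.
Equivalently, $\Mbar$ is a good moduli space of $[U/G]$.
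The morphism is surjective, and it maps closed invariant sets to closed sets \cite{A}.

\begin{prop}[{Alper--Halpern-Leistner--Heinloth \cite[Theorem A]{AHH}}]
\label{prop:AHH}
A separated good quotient of finite type exists if the following holds.
Let $R$ be a discrete valuation ring over $\CC$ with uniformizer $\pi$.
Let $S$ be $\Spec R[s]$ or $\Spec R[s,t]/(st-\pi)$,
where $s$ and $t$ have opposite $G_m$-weights $\mp1$, and let $0$ be its closed fixed point.
Then every morphism $[(S\setminus\{0\})/G_m]\to[U/G]$ extends to $[S/G_m]$.
\hfill\qed
\end{prop}
The extension is automatically unique, as $[U/G]$ has affine diagonal.

\begin{prop}[{King \cite[\S2]{K}}]
\label{prop:king}
Let $U$ be affine, and let $\kappa$ be a character of $G$.
A point $x$ is $\kappa$-semistable (resp.\ $\kappa$-stable, with finite stabilizer)
if and only if $\langle\kappa,\lambda\rangle\geq 0$ (resp.\ $>0$)
for each non-trivial one-parameter subgroup $\lambda$
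such that $\lim_{s\to 0}\lambda(s)x$ exists.
The semistable locus has a good quotient which is projective over $U/\!/G$,
and which is geometric on the stable locus.
\hfill\qed
\end{prop}

\section{Semistable Bradlow Pairs}
\label{s:pairs}

We fix $y$ and $\delta$.
In the sections \ref{s:pairs}, \ref{s:sections} and the subsection \ref{ss:general},
$\delta$ need not be critical.

\subsection{The Category of Semistable Objects}

\subsubsection{Definition}

Consider the triples $A=(\Gamma,F_{\ast},\phi)$ of the following kind.
The first entry is a finite dimensional vector space.
The second is a chain of coherent sheaves
$F_1\leftarrow\cdots\leftarrow F_{l+1}=F_1(-D)$
such that each composite $F_a(-D)\to F_1(-D)\to F_a$ is the canonical map.
The third is a map $\Gamma\otimes L\to F_1$.
They form an abelian category $\cC$.
If the $F_a$ are torsion-free, then $F_{\ast}$ is a parabolic sheaf.
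With $\alpha_0=0$ and $\alpha_{l+1}=1$, we have the additive function
\[
 \theta(A)=\sum_{a=1}^{l+1}(\alpha_a-\alpha_{a-1})H_{F_a}
 +\delta\cdot\dim\Gamma-P_y^{\delta}\cdot\rank F_1.
\]
For a parabolic sheaf, the first sum is $H^{\alpha}$.

Let $\cA\subset\cC$ consist of the objects $A$ with $\theta(A)=0$
and $\theta(A')\leq 0$ for all $A'\subset A$.
By additivity, $\cA$ is an abelian subcategory,
and a subobject of an object of $\cA$ lies in $\cA$ exactly when its $\theta$ is zero.
The torsion of $F_{\ast}$ and the kernel of $\Gamma\to\Hom(L,F_1)$
have $\theta>0$ unless they vanish.
Hence the objects of $\cA$ with $\Gamma=\CC$
are the $\delta$-semistable pairs with $P^{\delta}=P^{\delta}_y$.
The non-zero objects with $\Gamma=0$
are the semistable parabolic sheaves with reduced polynomial $P^{\delta}_y$.
We speak of the {\em pairs} and the {\em sheaves} in $\cA$.
Given sections {\em generate} an object of $\cA$
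if no proper subobject in $\cA$ contains them.

\subsubsection{The moduli spaces}

We put $\fM(y)=\cM(y,L,\delta)$ and $M_{\pm}(y)=\cM(y,L,\delta\pm\eta)$.
Semistability bounds the maximal slope of $E$,
so these families are bounded, uniformly for small $\eta$ \cite[Theorem 3.3.7]{HL}.
By Grothendieck's lemma \cite[Lemma 1.7.9]{HL},
only finitely many constants occur as values of $\theta$ on their saturated subobjects.
Replacing $\delta$ by $\delta\pm\eta$ adds
$\pm\eta\,(\dim\Gamma'-\rank A'/r(y))$ to $\theta(A')$.
Therefore, for small $\eta$:
\begin{itemize}
\item $M_+(y)\subset\fM(y)$ consists of the pairs generated by $\phi$.
\item $M_-(y)\subset\fM(y)$ consists of the pairs
which have no non-zero sheaf of $\cA$ as a subobject.
\end{itemize}

Take $m$ so large that $E(m)$ is globally generated and has no higher cohomology
for all $(E,\phi)\in\fM(y)$.
A subquotient in $\cA$ of such a pair is a summand of an associated graded object,
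which is again in $\fM(y)$.
So the functor $V=H^0(X,E(m))$ is exact on these subquotients,
and it kills no non-zero one.
We write $N(y')$ for its rank on objects of type $y'$, and put $N=N(y)$.
Let $\Lambda$ be the finite set of the types of the pairs among these subquotients.
It contains $y$, and the same $m$ serves for each of its elements.

The frame bundle $U$ of $V$ over $\fM(y)$ is built from quot schemes in the usual way.
It is a quasi-projective scheme with a linearized action of $G=\GL_N$,
and $\fM(y)=[U/G]$.

Let $y'$ be the type of a non-zero sheaf among the subquotients above.
We put $J(y')=\cM(y',\cO(-m),\eta)$. As before, we obtain:
\begin{itemize}
\item $J(y')$ parameterizes the sheaves $E'\in\cA$ of type $y'$
with a generator $\psi\in V(E')$.
\end{itemize}
On $J(y')$ we have $T_{\rel}=V/\cO\psi$. We let $J(0)$ be a point.

\subsection{The Good Quotient}

Without parabolic structure and for rational $\delta$,
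the next lemma is known from geometric invariant theory \cite{W}.

\begin{lem}
\label{lem:quotient}
The scheme $U$ has a proper good quotient $\Mbar$.
\end{lem}
\pf
We apply Proposition \ref{prop:AHH}. A bar denotes the closed fiber of a family over $R$.

For $S=\Spec R[s]$, we are given a family $A$ over $R$
and a filtration in $\cA$ of its generic fiber.
Intersecting with $A$, we get a filtration with $R$-flat quotients.
The steps of the induced filtration of $\Abar$ have $\theta=0$,
so its graded pieces lie in $\cA$.
The Rees module is the required extension.

For $S=\Spec R[s,t]/(st-\pi)$, we are given two families $A$ and $A'$ over $R$
with the same generic fiber.
Put $A_w=A\cap\pi^wA'$ for $w\in\ZZ$.
Let $s$ act on $\bigoplus A_w$ by the inclusions $A_{w+1}\subset A_w$,
and $t$ by $\pi:A_w\to A_{w+1}$.
This module is finitely generated, since $A_w=A$ for $w\ll0$ and $A_w=\pi^wA'$ for $w\gg0$.
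It extends the given family.
The quotients $B_w=A_w/\pi A_{w-1}$ form a decreasing filtration of $\Abar$,
and the quotients $B'_w=A_w/A_{w+1}$ form an increasing filtration of $\Abar{}'$.
In particular $(t,s)$ is a regular sequence, so the module is flat over $S$.
Its fiber at $0$ is the sum of the objects $B_w/B_{w+1}=B'_w/B'_{w-1}$.
It follows that $\theta(B_{w+1})+\theta(B'_w)=\theta(\Abar)=0$.
Both terms are $\leq 0$, so both vanish, and the fiber at $0$ lies in $\cA$.

Thus a separated good quotient $\Mbar$ exists.
Each of its closed points is represented by a direct sum of simple objects of $\cA$,
and a simple object is generated by any non-zero section.
Hence finitely many proper spaces $M_+(y_0)\times\prod J(y_i)$
map onto $\Mbar$ by direct sum, and $\Mbar$ is proper.
\hfill\qed

\subsection{Obstruction Theory}

For the type of a pair, we put $p(y)=p_g$ if $r(y)>1$, and $p(y)=0$ if $r(y)=1$.
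Recall that a derived stack is quasi-smooth if its tangent complex lies in degrees $\leq 1$.
Its cotangent complex then gives a perfect obstruction theory
on the Deligne--Mumford locus of its truncation \cite{STV}.

\begin{lem}
\label{lem:derived}
The stack $\fM(y)$ is the truncation of a quasi-smooth derived stack
with tangent class $\tau+\cO^{p(y)}$, to which the bundle $V$ extends.
The same holds for $J(y')$, with the class $-\chi(E',E')+V+\cO^{p_g}$.
\end{lem}
\pf
First let $D=\emptyset$.
The derived stack of torsion-free sheaves has tangent complex $\RHom(E,E)[1]$ \cite{TV}.
The pairs form an open part of the total space of $\RHom(L,E)$ over it,
with tangent complex the cone of $\RHom(E,E)\to\RHom(L,E)$.
By Serre duality, $H^2$ of this cone is dual to the kernel of
\[
 \Hom(E,L\otimes K_X)\longrightarrow\Hom(E,E\otimes K_X),
 \qquad a\longmapsto\phi\circ a.
\]
The kernel is zero because $\phi$ is injective.
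So the derived stack of pairs is quasi-smooth, with class $\tau$.

The determinant maps it to the derived Picard stack,
and the tangent map is given by the trace \cite{STV}.
Take the fiber product with the classical Picard stack, which is smooth.
This preserves the truncation, and it removes $H^2(X,\cO_X)$ from $\Ext^2(E,E)$.
The result has class $\tau+\cO^{p_g}$.
It is quasi-smooth provided that no non-zero $\phi\circ a$ lies in $H^0(K_X)\cdot\mathrm{id}_E$.
This holds if $\rank E>1$, since $\phi\circ a$ has rank at most one.
It also holds for $J(y')$, where $\Hom(E',K_X(-m))=H^2(X,E'(m))^{\vee}=0$.

A parabolic structure is a filtration of $E_{|D}$.
We add it by base change along the map from the stack of filtered coherent sheaves on $D$
to the stack of coherent sheaves on $D$.
Both are smooth, as $D$ is a smooth curve.
So the map is quasi-smooth, with relative tangent class
$\sum_{a>b}\RHom_D(\Gr_aE,\Gr_bE)$.
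Finally, semistability is an open condition.
\hfill\qed

\vspace{.1in}
We give $M_{\pm}(y)$ and $J(y')$ the resulting virtual classes.
By Lemma \ref{lem:siebert}, their pull-backs to the oriented stacks
are the classes of the subsubsection \ref{sss:integrals},
except for $M_{\pm}(y)$ with $r(y)=1$ and $p_g>0$.
In that case we get the class of $\cM(y,L,\delta)$. In particular,
\begin{equation}
\label{eq:J}
 \int_{J(y')}P(\Ehat')\cdot\Eu(T_{\rel})
 =r(y')\,N(y')\int^{(m)}_{\cM(\yhat')}P(\Ehat').
\end{equation}

\section{Pairs with Many Sections}
\label{s:sections}

\subsection{The Construction}

Let $\fY=[U\times(\CC^N)^n/G]$ be the total space of $V^{\oplus n}$ over $\fM(y)$.
Its points are the tuples $(A,\psi_1,\ldots,\psi_n)$ with $A\in\fM(y)$ and $\psi_j\in V(A)$.
The torus $\TT=G_m^n$ rescales the $\psi_j$,
so that $\fY$ is the total space of $\bigoplus_jVe^{-u_j}$.
We define two substacks:
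\begin{itemize}
\item $Y_+$ is the locus where $\phi,\psi_1,\ldots,\psi_n$ generate $A$.
\item $Y_-$ is the locus where $A\in M_-(y)$. It is a vector bundle over $M_-(y)$.
\end{itemize}
If $g$ is an automorphism of a point of $\fY$,
the kernel of $g-1$ contains $\phi$ and the $\psi_j$, and its image is a sheaf in $\cA$.
So the points of $Y_{\pm}$ have no non-trivial automorphisms.

The scheme $U\times(\CC^N)^n$ is affine over $\Mbar$.
Hence it has a good quotient $\Ybar$, the relative spectrum of the algebra of invariants.
This algebra is graded by the degree in the $\psi_j$,
and its part of degree zero is $\cO_{\Mbar}$.
Thus $\Ybar$ is separated, and $\Ybar{}^{\TT}=\Mbar$ is proper.

\begin{lem}
\label{lem:key}
The loci $Y_{\pm}$ are open in $\fY$, and they are algebraic spaces proper over $\Ybar$.
They coincide over the complement of a closed $\TT$-invariant subset $B\subset\Ybar$ with
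\[
 \dim B\leq\dim U+n(N-1).
\]
\end{lem}
\pf
We apply Proposition \ref{prop:king}, \'etale locally on $\Ybar$.
Let $\lambda$ be a one-parameter subgroup of $G$
which has a limit at a point over $(A,\psi_1,\ldots,\psi_n)$.
By the Rees construction, it gives a decreasing filtration $(A^{w})_{w\in\ZZ}$ of $A$ in $\cA$
such that $A^0$ contains $\phi$ and the $\psi_j$, and $A^1$ is a sheaf.
Conversely, each such filtration arises in this way,
by splitting the induced filtration of $V(A)$. We have
\[
 \langle\det,\lambda\rangle
 =\sum_{w\geq 1}\dim V(A^w)-\sum_{w\leq 0}\dim V(A/A^w).
\]
On $Y_+$ we must have $A^0=A$, so this number is positive for non-trivial $\lambda$.
Outside $Y_+$, we can take $A^1=0$ and $A^0\neq A=A^{-1}$, and it is negative.
Hence $Y_+$ is both the stable and the semistable locus of the character $\det$.
On $Y_-$ we must have $A^1=0$, and outside $Y_-$ we can take $A^2=0\neq A^1$ and $A^0=A$.
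Hence $Y_-$ is both the stable and the semistable locus of $\det^{-1}$.
As the stabilizers are trivial, the first claim follows.

Let $B$ be the image of the closed set $\fY\setminus(Y_+\cap Y_-)$.
It is closed, and over $\Ybar\setminus B$ both $Y_+$ and $Y_-$ are equal to $\fY$.
We have just seen that a point outside $Y_+\cap Y_-$
has a limit under a non-trivial $\lambda$.
After moving the point in its orbit, we may assume that $\lambda$ is diagonal.
The limit has the same image in $\Ybar$, and it is fixed by $\lambda$.
So all its vectors $\psi_j$ lie in one coordinate hyperplane of $\CC^N$.
Therefore $B$ is covered by the images of $N$ copies of $U\times(\CC^{N-1})^n$.
\hfill\qed

\subsection{Comparison of the Integrals}

Take the total space of $\bigoplus_jVe^{-u_j}$ over the derived stack of Lemma \ref{lem:derived}.
It gives a $\TT$-equivariant perfect obstruction theory on $Y_+\cup Y_-$, with class
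\begin{equation}
\label{eq:tangent}
 \tau+\cO^{p(y)}+\sum_{j=1}^nVe^{-u_j}.
\end{equation}
The virtual classes $[Y_{\pm}]$ agree on $Y_+\cap Y_-$.
Their dimension is $d+nN$, where $d$ is the virtual dimension of $M_{\pm}(y)$.

\begin{prop}
\label{prop:compare}
Let $g\in H^e_{\TT}(\fY)$, and assume $n>\dim U-d+e/2$. Then
\[
 \int_{Y_+}g\cap[Y_+]=\int_{Y_-}g\cap[Y_-].
\]
\end{prop}
\pf
Push the two classes forward to $H_i^{\TT}(\Ybar)$, where $i=2(d+nN)-e$.
By Lemma \ref{lem:key}, their difference vanishes on $\Ybar\setminus B$.
So it comes from $H_i^{\TT}(B)$.
This group is zero, because $i>2\bigl(\dim U+n(N-1)\bigr)\geq 2\dim B$.
\hfill\qed

\subsection{Fixed Point Set of the Torus Action}

The fixed point set of $Y_-$ is the zero section $M_-(y)$.
It has its usual virtual class, and the normal bundle $\bigoplus_jVe^{-u_j}$.

\begin{lem}
\label{lem:fixed}
The fixed point set of $Y_+$ is the disjoint union of the spaces
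\[
 Z=M_+(y_0)\times J(y_1)\times\cdots\times J(y_n),
 \qquad y_0+\cdots+y_n=y,
\]
where $y_j=0$ is allowed for $j\geq 1$. Put $u_0=0$. Then the following holds on $Z$.
\begin{enumerate}
\item We have $E=\bigoplus_{i=0}^nE_ie^{u_i}$ and $V=\bigoplus_{i=0}^nV_ie^{u_i}$.
With $E_{<j}=\bigoplus_{i<j}E_ie^{u_i}$,
\[
 N^{\mathrm{vir}}=\sum_{j=1}^n
 \Bigl(\fN(E_{<j},E_je^{u_j})+\sum_{i\neq j}V_ie^{u_i-u_j}\Bigr).
\]
\item The virtual class of $Z$ is the product of those of its factors
if $p(y_0+\cdots+y_{j-1})=0$ for each $j\geq 1$ with $y_j\neq 0$.
Otherwise it is zero.
\end{enumerate}
\end{lem}
\pf
Over the fixed point set, the universal object is the sum of its weight spaces,
which are flat families in $\cA$.
The section $\phi$ lies in the weight $0$, and $\psi_j$ in the weight $u_j$.
The sections generate the sum if and only if no other weight occurs
and each of them generates its own weight space.
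This gives a morphism to $\coprod Z$, whose inverse is the direct sum.
The moving part of (\ref{eq:tangent}) is the class in the first claim.

Let $k$ be the number of $j\geq 1$ with $y_j\neq 0$.
The product obstruction theory of $Z$ has the class of the fixed part of (\ref{eq:tangent}),
plus a trivial bundle of rank $p(y_0)+kp_g-p(y)$.
This rank is $0$ for $k=0$, and $p(y_0)+(k-1)p_g$ for $k\geq 1$.
In both cases it is the sum of the numbers $p(y_0+\cdots+y_{j-1})$ in the second claim.
Hence that claim follows from Lemma \ref{lem:siebert}.
\hfill\qed

\section{Transition Formulas}
\label{s:transition}

\subsection{The General Formula}
\label{ss:general}

\subsubsection{Statement}

We put $\cH(y_0)=H^{\ast}(\fM(y_0))$ and $\cH=\bigoplus_{y_0\in\Lambda}\cH(y_0)$.
Let $I_{\pm}:\cH\to\QQ$ be integration over the spaces $M_{\pm}(y_0)$.
Let $y'\neq 0$ be the type of a sheaf in $\cA$.
We define $\rho_{y'}:\cH(y_0+y')\to\cH(y_0)$ to be zero if $p(y_0)>0$, and otherwise by
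\begin{equation}
\label{eq:rho}
 \rho_{y'}f=\int_{J(y')}\Eu(T_{\rel})\cdot
 \Res_z\frac{f(E_0\oplus E'e^z)}{\Eu\bigl(\fN(E_0,E'e^z)\bigr)}.
\end{equation}
Here $f(E_0\oplus E'e^z)$ is the pull-back of $f$ by the direct sum morphism
$\fM(y_0)\times J(y')\times BG_m\to\fM(y_0+y')$, with $\phi$ in the first summand.
We extend $\rho_{y'}$ by zero to the other summands of $\cH$.

\begin{thm}
\label{thm:general}
We have $I_+=I_-\circ\Xi$, where
\[
 \Xi=1+\sum_{k\geq 1}\ \sum_{y_1,\ldots,y_k}
 \frac{\rho_{y_1}\circ\cdots\circ\rho_{y_k}}
 {N(y_1)\,N(y_1+y_2)\cdots N(y_1+\cdots+y_k)}.
\]
\end{thm}

For the proof we put $\rho=\sum_{y'}\rho_{y'}$,
and we let $\nu$ act on $\cH(y_0)$ as multiplication by $N(y_0)$.

\subsubsection{Step 1: the constant term}

\begin{lem}
\label{lem:falling}
For $f\in\cH(y)$, we have
\[
 N!\cdot I_-(f)=I_+\bigl((\nu-\rho)(\nu-\rho-1)\cdots(\nu-\rho-N+1)f\bigr).
\]
\end{lem}
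\pf
We may assume that $f$ is homogeneous.
Let $x_1,\ldots,x_N$ be the Chern roots of $V$.
Put $c(u)=\Eu(Ve^{-u})=\prod_a(x_a-u)$, and let $c'$ be its derivative.
We use the classes
\[
 b_j=u_j\,c'(u_j)-(j-1)\,c(u_j)\quad(j\leq N),
 \qquad
 b_j=(-u_j)^N\quad(j>N).
\]
The degree of $fb_1\cdots b_N$ is independent of $n$,
and the other $b_j$ are scalars.
So Proposition \ref{prop:compare} shows that $fb_1\cdots b_n$
has the same integral over $Y_+$ and $Y_-$ for large $n$.
We compute both integrals by (\ref{eq:GP}).
We expand them in $\QQ((u_1^{-1}))\cdots((u_n^{-1}))$,
that is, for $|u_1|\ll\cdots\ll|u_n|$, and we compare the constant terms.

By Lemma \ref{lem:fixed}, the contribution of $Z\subset Y_+^{\TT}$ is
\begin{equation}
\label{eq:contribution}
 \int_{[Z]}
 \frac{f\bigl(\bigoplus_iE_ie^{u_i}\bigr)}
 {\prod_j\Eu\bigl(\fN(E_{<j},E_je^{u_j})\bigr)}\cdot\prod_{j=1}^n\beta_j,
 \qquad
 \beta_j=\frac{b_j}{\prod_{i\neq j}\Eu(V_ie^{u_i-u_j})}.
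\end{equation}
If $y_j=0$, the variable $u_j$ occurs only in $\beta_j$.
We may then replace $\beta_j$ by its constant term in $u_j$.
We put $n_j=N(y_0+\cdots+y_j)$, and consider three cases.
\begin{description}
\item[(A)] Let $j\leq N$ and $y_j\neq 0$.
Since $V_j=\cO+T_{j,\rel}$, the polynomial $c(u)$ has the factor $u_j-u$.
Hence $c(u_j)=0$, and differentiating gives $\beta_j=-u_j\Eu(T_{j,\rel})$.
\item[(B)] Let $j\leq N$ and $y_j=0$.
Then $\beta_j=\sum_au_j/(u_j-x_a)-(j-1)$.
For a root $x_a$ of $V_ie^{u_i}$, the constant term of $u_j/(u_j-x_a)$ in $u_j$
is $1$ if $i<j$, and $0$ if $i>j$.
So the constant term of $\beta_j$ is $n_j-(j-1)$.
\item[(C)] Let $j>N$ and $y_j=\cdots=y_n=0$.
Then $\beta_j=\prod_a(1-x_a/u_j)^{-1}$ has the constant term $1$.
\end{description}

Suppose that $y_i\neq 0$ for some $i>N$. Then $n_N\leq N-1$.
Take the least $j\geq 1$ with $n_j\leq j-1$.
We have $j\leq N$ and $j-1\leq n_{j-1}\leq n_j\leq j-1$.
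Thus $y_j=0$ and $n_j=j-1$, and the constant term vanishes by (B).

For the other components, (C) removes the indices $j>N$,
and (B) replaces each $\beta_j$ with $y_j=0$ by a number.
Now we take the constant term in $u_j$ and integrate over $J(y_j)$,
for $j=N,N-1,\ldots,1$ in turn.
At the $j$-th stage, the numerator of (\ref{eq:contribution})
has become a class in $\cH(y_0+\cdots+y_j)$ evaluated on $E_{<j}\oplus E_je^{u_j}$.
The factors with smaller index involve neither $u_j$ nor $E_j$.
If $y_j=0$, this stage applies $\nu-(j-1)$ to that class, by (B).
If $y_j\neq 0$, it applies $-\rho_{y_j}$, by (A) and (\ref{eq:rho}).
The components whose virtual class vanishes by Lemma \ref{lem:fixed}
are exactly those for which one of these $\rho_{y_j}$ was defined to be zero.
After summing over $y_j$, the $j$-th stage applies $\nu-\rho-(j-1)$.
At the end we integrate over $M_+(y_0)$. This gives the right hand side.

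On $Y_-$ there is only the term (\ref{eq:contribution})
with $Z=M_-(y)$ and $y_1=\cdots=y_n=0$.
By (B) and (C), its constant term is $\prod_{j=1}^N(N-j+1)\cdot I_-(f)$.
\hfill\qed

\subsubsection{Step 2: diagonalization}

The operator $\rho_{y_1}\circ\cdots\circ\rho_{y_k}$
lowers the eigenvalue of $\nu$ by $N(y_1+\cdots+y_k)$.
This number is the last factor of its denominator in $\Xi$.
Hence $\Xi$ is unipotent, and $\Xi\nu-\nu\Xi=\Xi\rho$. In other words,
\[
 \nu-\rho=\Xi^{-1}\nu\,\Xi.
\]
Let $f\in\cH(y)$.
Then $\Xi f-f$ lies in the summands $\cH(y_0)$ with $0\leq N(y_0)<N$,
which are killed by $\nu(\nu-1)\cdots(\nu-N+1)$. Therefore
\[
 (\nu-\rho)(\nu-\rho-1)\cdots(\nu-\rho-N+1)f
 =\Xi^{-1}\nu(\nu-1)\cdots(\nu-N+1)\,\Xi f
 =N!\cdot\Xi^{-1}f.
\]
Lemma \ref{lem:falling} now says that $I_-(f)=I_+(\Xi^{-1}f)$.
The same argument applies to each type in $\Lambda$, with the same $m$.
So $I_-=I_+\circ\Xi^{-1}$ on $\cH$, which proves Theorem \ref{thm:general}.
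\hfill\qed

\subsection{Proof of Theorem \ref{thm:positive}}

Put $r=r(y)$ and $f=P(\Ehat)\,\omega^h/r$, so that $I_{\pm}(f)=\Phi(\delta_{\pm})$.
Since $p_g>0$, an operator $\rho_{y'}$ vanishes unless its target has rank one.
Theorem \ref{thm:general} reduces to
\[
 \Phi(\delta_+)-\Phi(\delta_-)
 =\sum_{(y_0,y_1)\in S_1,\ r_0=1}\frac{I_-(\rho_{y_1}f)}{N(y_1)},
\]
and $M_-(y_0)=\cM(y_0,L,\delta)$.
In (\ref{eq:rho}), we take as a new variable the class $\omega$ of $E=E_0\oplus E_1e^z$,
namely $t=\bigl(\omega_0+r_1(z+\omega_1)\bigr)/r$. Then
\[
 E_1e^z=\Ehat_1e^{t+(t-\omega_0)/r_1},
 \qquad
 \Ehat=E_0e^{-t}\oplus\Ehat_1e^{(t-\omega_0)/r_1}.
\]
The change of variable (\ref{eq:change}) gives the factor $r/r_1$,
and (\ref{eq:J}) gives $r_1N(y_1)$.
They cancel $1/(rN(y_1))$.
We obtain the formula of Theorem \ref{thm:positive}
with $\int^{(m)}_{\cM(\yhat_1)}$ in place of $\int_{\cM(\yhat_1)}$, for each large $m$.
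It remains to let $m\to\infty$.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:zero}}

The vanishing of the higher cohomology of $L^{-1}\otimes E$ passes to summands.
So for each type in $\Lambda$ and each tautological class $P$, we may put
\[
 f_P=P(\Ehat)\cdot\Eu(T_{\rel})/\rank E.
\]
Then $I_{\pm}(f_P)$ is the integral of $P(\Ehat)\Eu(T_{\rel})$
over the oriented stack.

Let us apply one operator $\rho_{y'}$ to $f_P\in\cH(y_0+y')$.
Put $r'=r(y')$ and $r=r_0+r'$. For $E=E_0\oplus E'e^z$ we have
$T_{\rel}=T_{0,\rel}+\Hom_X(L,E')e^z$, and hence
\[
 \frac{\Eu(T_{\rel})}{\Eu\bigl(\fN(E_0,E'e^z)\bigr)}
 =\frac{\Eu(T_{0,\rel})}{Q(E_0,E'e^z)}.
\]
Define $t$ by $z+\omega'-\omega_0=rt/(r_0r')$.
Then $\Ehat=\Ehat_0e^{-t/r_0}\oplus\Ehat'e^{t/r'}$.
The class $Q$ is unchanged when all its arguments are twisted by one line bundle.
So (\ref{eq:change}) and (\ref{eq:J}) give
\begin{equation}
\label{eq:onestep}
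 \rho_{y'}f_P=N(y')\cdot f_{P'},
 \qquad
 P'(\Ehat_0)=\int^{(m)}_{\cM(\yhat')}\Res_t
 \frac{P\bigl(\Ehat_0e^{-t/r_0}\oplus\Ehat'e^{t/r'}\bigr)}
 {Q\bigl(\Ehat_0e^{-t/r_0},\Ehat'e^{t/r'}\bigr)}.
\end{equation}
By the Grothendieck--Riemann--Roch and K\"unneth formulas,
the residue is a finite sum of products of tautological classes
of $\Ehat_0$ and of $\Ehat'$, and this expression does not depend on $m$.
In particular, $P'$ is again tautological.

We apply (\ref{eq:onestep}) for $y'=y_k,y_{k-1},\ldots,y_1$ in turn,
with the variables $t_k,t_{k-1},\ldots,t_1$.
The step for $y_j$ twists $\Ehat_j$ by $t_j/r_j$,
and it twists each $\Ehat_i$ with $i<j$ by $-t_j/(r_0+\cdots+r_{j-1})$.
So the total twist of $\Ehat_i$ is $T_i$.
As $\chi$ is biadditive, the denominators multiply to
$Q(\Ehat_0e^{T_0},\ldots,\Ehat_ke^{T_k})$.
Theorem \ref{thm:general}, applied to $f_P/N_L(y)$, becomes
\[
 \Phi(\delta_+)-\Phi(\delta_-)
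 =\sum_{k\geq 1}\sum_{S_k}\frac{N_L(y_0)}{N_L(y)}
 \prod_{i=1}^k\frac{N(y_i)}{N(y_1+\cdots+y_i)}
 \int_{\cM(\yhat_0,[L],\delta_-)}
 \int^{(m)}_{\cM(\yhat_1)}\cdots\int^{(m)}_{\cM(\yhat_k)}\Psi.
\]
This holds for each large $m$.
The tuples with non-empty moduli form a finite set which does not depend on $m$.
The number $N(y_i)$ is asymptotic to $r_i\,c_1(\cO_X(1))^2m^2/2$,
so the product tends to $W$ as $m\to\infty$.
The integrals tend to those of the theorem, by the definition (\ref{eq:def}).
\hfill\qed

\end{document}
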